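# FPQ-choosable planarity on all graphs: a faster algorithm and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In FPQ-Choosable Planarity, every vertex of a graph has a list of at most $D$ FPQ-trees. The question is whether the graph has a planar embedding in which each rotation is represented by a tree from the list. Liotta, Rutter and Tappini solved the problem for biconnected graphs of branchwidth $b$ in time $O(D^{3b/2}n^2+n^3)$. We remove the biconnectivity assumption and lower the exponent from $1.5b$ to $1.186b$. For fixed $D$ and $b$, our running time is linear. We also solve the case $D=2$ in linear time on all graphs, with no bound on the width, while $D=3$ is NP-complete. The algorithms follow from one reduction to planar binary constraint satisfaction, in which a vertex with $d$ trees becomes a variable with at most $d$ values.

## 1. Introduction

### The problem

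Graphs are loopless and may have parallel edges. We write $n=|V(G)|$ and $N=|V(G)|+|E(G)|$, and $E(v)$ for the set of edges at $v$. A *rotation* at $v$ is a cyclic order of $E(v)$. A *rotation system* gives a rotation to every vertex. It is *planar* if it consists of the clockwise orders of a plane drawing.

A rotation system of a tree determines a cyclic *leaf order*, obtained by contracting all inner nodes to one vertex. An *FPQ-tree* on a set $L$ is a tree with leaf set $L$ and three kinds of inner nodes:

- a P-node may take any rotation;
- a Q-node must take a given reference rotation or its reverse;
- an F-node must take a given reference rotation.

We write $\operatorname{ord}(T)$ for the set of leaf orders that $T$ allows. We assume that inner nodes have degree at least three, except that for $|L|\le2$ the tree is a star with a P-node at its centre.

In **FPQ-Choosable Planarity** we are given a graph $G$ and, for each vertex $v$, a list $\mathcal L(v)$ of FPQ-trees on $E(v)$. A *solution* consists of trees $T_v\in\mathcal L(v)$ and a planar rotation system whose rotation at each $v$ lies in $\operatorname{ord}(T_v)$. We must decide whether a solution exists.

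Throughout, $D\ge2$ is an upper bound on the list sizes. We may assume that $G$ is planar and connected.

### Previous results

Gutwenger, Klein and Mutzel [3] solved the case of one tree per vertex in linear time. Liotta, Rutter and Tappini [1] introduced the general problem. Their main theorem is an $O(D^{3b/2}n^2+n^3)$-time algorithm for **biconnected** graphs of branchwidth $b$. They also proved NP-completeness for six trees per vertex, and W[1]-hardness for the parameter treewidth alone. Among their open problems are these three:

1. Does the algorithm extend to graphs with cut vertices?
2. Can its running time be improved?
3. What is the complexity with fewer than six trees per vertex?

The journal version [2] also states its algorithmic result for biconnected graphs. I quote bounds and questions from [1], the version whose full text I consulted. I know of no faster algorithm, and of none for graphs with cut vertices.

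There are polynomial algorithms for related problems in which rotations are constrained or synchronized [4, 5, 6], but these do not allow a choice among arbitrary trees. One special case with two trees per vertex is known to be solvable in linear time: NodeTrix planarity with fixed sides and clusters of size two [7].

### New results

Let $\omega$ be the exponent of matrix multiplication. Let $\kappa$ be the largest number of blocks of $G$ that share a vertex, and put
$$\lambda=\min\{D,\;1+\log_2\kappa\}.$$
Thus $\lambda=1$ for biconnected graphs.

**Theorem 1.** Fix $w>\omega$. Given a branch decomposition of width at most $b$, where $b\ge2$, FPQ-Choosable Planarity on an **arbitrary** graph can be decided in time
$$O(\lambda\,D^{wb/2}\,N).$$
If the branchwidth is at most $b$ but no decomposition is given, the problem can be decided in time $O(\lambda D^{wb/2}N+n^3)$, and also in time $D^{O(b)}N$.

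Since $\omega<2.372$ [9], the exponent can be taken to be $1.186b$. The recently announced bound $\omega\le9/4$ [10] gives $(9/8+\varepsilon)b$. None of our proofs depends on that announcement.

**Theorem 2.** With at most two trees per vertex, the problem can be decided in time $O(N)$ on all graphs. With three trees per vertex it is NP-complete, even for biconnected graphs and trees with only P-nodes.

**Theorem 3.** If at most $k\ge1$ vertices have more than one tree, the problem can be decided in time $D^{O(\sqrt k)}N$ on all graphs.

Theorems 1 and 2 answer the three questions above. The main new content of Theorem 2 is the algorithm. Its hardness part is a small variation on the list-colouring reduction in [1].

A *binary CSP* on a simple graph has a finite domain for each vertex and a set of allowed value pairs for each edge. A *projection task* specifies such a CSP and an edge $xy$. It asks for all pairs of values of $x$ and $y$ that extend to a satisfying assignment. All three theorems follow from the next one.

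**Theorem 4.**

**(A)** From $G$ one can compute in linear time a family of graphs of total size $O(N)$. Each member is a triangle or a simple 3-connected graph, and is a topological minor of $G$ whose vertices are vertices of $G$. FPQ-Choosable Planarity on $G$ can be decided in time $O(\lambda D^2N)$ plus $O(\lambda)$ projection tasks on each member. In every task, the domain of a vertex $v$ has size at most $|\mathcal L(v)|$.

**(B)** A binary CSP on a planar graph reduces in polynomial time to FPQ-Choosable Planarity on the same graph with parallel edges added. Each vertex gets one tree per domain value, and the trees have only P-nodes.

The main tool is Lemma 6. It shows that when an FPQ-tree is distributed over several pieces of a graph, the pieces interact only through single bits, and these interactions form a forest. We apply it both to separation pairs and to cut vertices.

Several ingredients come from earlier work. The use of wheels is from [3]. Embedding trees and 2-SAT constraints on Q-nodes are used in [4]. The dynamic program that stores a tree and a bit for each pole follows [1]. Fast matrix multiplication on branch decompositions is due to Dorn [8].

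## 2. Preliminaries

We use two elementary facts. Contracting a non-loop edge, or suppressing a vertex of degree two, does not change whether a rotation system is planar. On two vertices joined by parallel edges, a rotation system is planar exactly when its two rotations are reverses of each other.

The *mirror* of an FPQ-tree is obtained by reversing all its reference rotations.

A cyclic order of a partitioned set is *noncrossing* if it has no four elements that alternate between two classes. The following lemma is standard.

**Lemma 5.** Let $G_0,\dots,G_h$ be connected graphs that pairwise share exactly the vertex $v$, and suppose each $G_i-v$ is connected. A rotation system of their union is planar if and only if its restriction to each $G_i$ is planar and the rotation at $v$ is noncrossing for the partition given by the $G_i$.

*Proof.* Any two edges of $G_i$ at $v$ lie on a cycle of $G_i$. An alternation therefore gives two cycles that meet only at $v$ and cross there. This is impossible in the plane.

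Conversely, in a noncrossing order some class is an interval. Remove the corresponding $G_i$ and draw the rest by induction. Then insert $G_i$, with a suitable outer face, into the appropriate angle at $v$. ∎

### SPQR-trees

Let $B$ be a planar block with at least three edges. In linear time one can compute its SPQR-tree $\mathcal S$ [11, 12]. Each node $\mu$ has a *skeleton* $B_\mu$ on a subset of $V(B)$, and the skeletons have total size $O(|E(B)|)$. We use the version without nodes for single edges, and we split cycle skeletons into triangles. We need the following standard properties.

**(S1)** Each skeleton is a *triangle*, a *bond* (two vertices and at least three edges), or *rigid* (simple and 3-connected). Each edge of $B$ is a *real* edge of exactly one skeleton. The other skeleton edges are *virtual*. They correspond to the edges $\mu\nu$ of $\mathcal S$, and each is shared by $B_\mu$ and $B_\nu$.

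**(S2)** A virtual edge $xy$ splits $\mathcal S$, and hence $E(B)$, into two *sides*. Each side has at least two edges and becomes biconnected when $xy$ is added. The two sides share exactly the vertices $x$ and $y$. The graph $B$ is obtained from $B_\mu$ by replacing each virtual edge by its far side. These far sides meet $B_\mu$ and one another only in the ends of their virtual edges.

**(S3)** The nodes whose skeletons contain a vertex $v$ form a subtree of $\mathcal S$, whose edges are the virtual edges at $v$. Attach a leaf for each real edge at $v$, and call the resulting tree $\mathcal S_v$. A rotation at $v$ in $B_\mu$ is then a rotation at $\mu$ in $\mathcal S_v$. The planar rotation systems of $B$ are exactly those obtained by choosing a planar rotation system for each skeleton independently, and giving each $v$ the resulting leaf order of $\mathcal S_v$.

By Whitney's theorem, a rigid skeleton has exactly two planar rotation systems, which are reverses of each other.

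## 3. The synchronization lemma

A *labelled tree* is an FPQ-tree whose Q-nodes are labelled with **distinct** Boolean variables. Different trees may share variables. For a truth assignment $\alpha$, the tree $U[\alpha]$ is obtained from $U$ by fixing each Q-node: to its reference rotation if its variable is $0$, and to the reverse otherwise.

A *marked graph* is a graph $K$ with a set $Z$ of marked vertices of degree at least three. Each marked vertex has a reference rotation and a type, Q or F. A rotation system is *valid* if it is planar, each F-vertex has its reference rotation, and each Q-vertex has its reference rotation or the reverse. The *orientation* of a marked vertex is $0$ for the reference rotation and $1$ for the reverse.

**Lemma 6.** Let $K$ be a marked graph, and let $C$ be a set of unmarked vertices such that

> $(*)$ $K-X$ is connected for every $X\subseteq C$ with $|X|\le2$, and no two vertices of $C$ are joined by more than one edge.

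In linear time one can either determine that there is no valid rotation system, or compute a set of variables, a labelled tree $U_c$ on $E(c)$ for each $c\in C$, and a literal or constant $\ell_z$ for each $z\in Z$, with the following properties.

**(a)** The restrictions of valid rotation systems to $C\cup Z$ are exactly those obtained as follows. Choose any assignment $\alpha$. Give each $z\in Z$ the orientation $\ell_z(\alpha)$. Independently give each $c\in C$ any rotation in $\operatorname{ord}(U_c[\alpha])$.

**(b)** The bipartite graph joining each $c\in C$ to the variables of $U_c$ is a forest.

**(c)** If a variable occurs in the trees of both ends of a path in $K[C]$, then it occurs in the trees of all vertices of that path.

*Proof.* For each $z\in Z$, subdivide every edge at $z$ next to $z$, and join the new vertices by a cycle in the reference order. This creates a wheel with hub $z$. Call the resulting graph $H$.

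In a plane drawing of a wheel, the spokes appear in the order of the rim or in its reverse. Hence deleting the rim edges from a plane drawing of $H$, and suppressing the subdivision vertices, gives a drawing of $K$ in which every marked vertex has its reference rotation or the reverse. Conversely, any such drawing of $K$ extends to $H$ by drawing the rims as small circles. So it suffices to describe the planar rotation systems of $H$ and then impose orientation $0$ on the F-vertices. If $H$ is not planar, we stop.

Condition $(*)$ still holds in $H$, because each new vertex is adjacent to a hub. In particular, no vertex of $C$ is a cut vertex of $H$. Nor is a hub, since all its edges lie in its wheel. Thus each vertex of $C\cup Z$ lies in a single block of $H$. The blocks can be embedded independently. Compute the SPQR-trees of those with at least three edges.

*Claim 1: no virtual edge has both ends in $C$.* Suppose $cc'$ is such an edge. Each side has at least two edges, and at most one edge joins $c$ and $c'$. So each side has a vertex other than $c$ and $c'$. By $(*)$, these two vertices are joined by a path avoiding $c$ and $c'$. A path between two vertices of a block stays in that block, so this contradicts (S2).

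*Claim 2: no virtual edge is incident with a hub.* Suppose $zy$ is virtual and $z$ is a hub. There are no parallel edges at $z$, so by (S2) the hub has a neighbour other than $y$ on each side. These neighbours lie on the rim, which remains connected after deleting $y$. This again contradicts (S2).

Introduce one variable for each rigid skeleton, selecting one of its two planar rotation systems. By Claim 2, a hub $z$ lies in only one skeleton. It has at least three distinct neighbours there, so that skeleton is rigid. The orientation of $z$ is therefore a literal $\ell_z$.

For $c\in C$ of degree at most two, let $U_c$ be a star. For any other $c\in C$, obtain $U_c$ from $\mathcal S_c$ as follows. Suppress the triangle nodes, make the bond nodes P-nodes, and make each rigid node a Q-node labelled with its variable. The reference rotation of that Q-node is the one selected by the value $0$.

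By Claim 1 and $(*)$, a bond contains at most one vertex of $C$. The rotation at that vertex in the bond is arbitrary, and it affects no other vertex of $C\cup Z$. So (S3) gives (a), apart from the F-constraints.

Each F-vertex prescribes the value of one variable. If two prescriptions conflict, there is no valid system. Otherwise we substitute the prescribed values everywhere, turning the corresponding Q-nodes into F-nodes. This proves (a).

For (b), Claim 1 shows that the subtrees of the SPQR-trees belonging to different vertices of $C$ are edge-disjoint. Suppose the bipartite graph has a cycle $r_1c_1r_2c_2\cdots r_jc_jr_1$. For each $i$, take the path in $\mathcal S_{c_i}$ between the rigid nodes of $r_i$ and $r_{i+1}$, with indices modulo $j$. These paths form a nonempty closed walk without repeated edges in a forest, which is impossible.

For (c), let $P$ be a path in $K[C]$ with both ends in one rigid skeleton. It is also a path of $H$, and it stays in the block of that skeleton. Suppose some vertex of $P$ is outside the skeleton. By (S2), $P$ then passes through the far side of a virtual edge and contains both ends of that edge. This contradicts Claim 1.

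All steps take linear time. ∎

## 4. Biconnected graphs

Call a tree in a list *usable* if some solution chooses it.

**Proposition 7.** Consider an instance on a block $B$, with a distinguished vertex $v_0$. All usable trees in $\mathcal L(v_0)$ can be found in time $O(D^2|E(B)|)$, plus at most eight projection tasks on each triangle or rigid skeleton. In these tasks the domain of $v$ is a subset of $\mathcal L(v)$.

The rest of this section proves the proposition. Blocks with at most two edges are trivial, so let $\mathcal S$ be the SPQR-tree of $B$.

### 4.1 Distributing a tree over the skeletons

**Lemma 8.** Let $v\in V(B)$ and $T\in\mathcal L(v)$. In time $O(|\mathcal S_v|)$ one can either determine that $T$ is not usable, or compute the following:

- for each skeleton $B_\mu$ containing $v$, a labelled tree $U_\mu$ on the edges at $v$ in $B_\mu$;
- for each virtual edge at $v$, at most one variable that the edge *carries*. Real edges carry no variable.

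These have the following properties.

**(i)** Rotations $(\rho_\mu)$ at the inner nodes of $\mathcal S_v$ give a leaf order in $\operatorname{ord}(T)$ if and only if some assignment $\alpha$ satisfies $\rho_\mu\in\operatorname{ord}(U_\mu[\alpha])$ for all $\mu$.

**(ii)** The edges carrying a variable $r$ are the edges of the smallest subtree of $\mathcal S_v$ containing all $\mu$ such that $r$ occurs in $U_\mu$.

**(iii)** If $B_\mu$ is a bond or is rigid, every variable carried by an edge at $\mu$ occurs in $U_\mu$. If $B_\mu$ is a triangle, then $U_\mu$ has no variables, and the two edges at $\mu$ carry the same variable or both carry none.

*Proof.* For triangles, let $U_\mu$ be the star with two leaves. If $v$ has degree two, all skeletons containing it are triangles, and we are done.

Otherwise, glue $\mathcal S_v$ to the mirror of $T$ by identifying equal leaves. Suppress the identified leaves and the triangle nodes. Call the result $K$, and mark the Q- and F-nodes of the mirror. Let $C$ be the set of bond and rigid nodes of $\mathcal S_v$.

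Contracting the inner nodes of each of the two trees leaves two vertices joined by parallel edges. Hence rotations at $C$ extend to a valid system of $K$ exactly when their leaf order lies in $\operatorname{ord}(T)$.

We check $(*)$. The graph $K[C]$ is a tree, so it has no parallel edges. Let $X\subseteq C$ with $|X|\le2$. Every $c\in C\setminus X$ has at least three branches in $\mathcal S_v$. One of them avoids $X$ and leads to an inner node of the mirror of $T$. Those inner nodes induce a connected graph, so $K-X$ is connected.

Apply Lemma 6. If there is no valid system, then $T$ is not usable, by (S3). Otherwise (a) gives (i).

By (c), the nodes at which a variable occurs induce a subtree of $K[C]$. By (b), the subtrees of two different variables share at most one node, and hence no edge. Let each edge of $K[C]$ carry the variable whose subtree contains it, if there is one. Reinserting the triangle nodes gives (ii) and (iii).

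To find the carried variables in linear time, root $K[C]$. For each variable in turn, flag its nodes and check which of them have a flagged parent. ∎

Apply Lemma 8 to every pair $(v,T)$, using disjoint sets of variables. Discard the trees found not to be usable. This takes time $O(D|E(B)|)$. We write $U_\mu^{v,T}$ for the resulting labelled trees.

### 4.2 Local solutions

A *local solution* at $\mu$ consists of a planar rotation system $(\rho_v)$ of $B_\mu$ and, for each vertex $v$ of $B_\mu$, a tree $T_v\in\mathcal L(v)$ and an assignment $\alpha_v$ to the variables of $(v,T_v)$, such that
$$\rho_v\in\operatorname{ord}\bigl(U_\mu^{v,T_v}[\alpha_v]\bigr).$$

For an edge $e$ at $v$, put $\beta_v(e)=\alpha_v(r)$ if $e$ carries a variable $r$ of $(v,T_v)$. Otherwise put $\beta_v(e)=0$. The *trace* of the local solution on $e=uv$ is
$$\bigl((T_u,\beta_u(e)),\ (T_v,\beta_v(e))\bigr).$$

**Lemma 9.** A choice of trees $(T_v)$ belongs to a solution on $B$ if and only if there are local solutions at all nodes that use these trees and have equal traces on every shared virtual edge.

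*Proof.* Given a solution, (S3) supplies the rotation systems of the skeletons. Lemma 8(i) supplies one assignment $\alpha_v$ for each vertex, which we use in every skeleton containing that vertex.

Conversely, take local solutions with equal traces. Fix a vertex $v$ and a variable $r$ of $(v,T_v)$. By Lemma 8(ii), all nodes at which $r$ occurs give it the same value. These common values define a single assignment that works at all nodes of $\mathcal S_v$. By Lemma 8(i), the leaf order of $\mathcal S_v$ lies in $\operatorname{ord}(T_v)$. By (S3), these leaf orders form a planar rotation system of $B$. ∎

### 4.3 The dynamic program

Choose a real edge $e_0$ at $v_0$, and root $\mathcal S$ at the node containing it. Let $e_\mu$ be the virtual edge that $\mu$ shares with its parent, or $e_0$ if $\mu$ is the root.

Define $\Psi(\mu)$ bottom-up. It is the set of traces on $e_\mu$ of those local solutions at $\mu$ whose trace on $e_\nu$ lies in $\Psi(\nu)$ for every child $\nu$. We store it as a Boolean matrix with at most $2D$ rows and columns. By Lemma 9 and induction, a tree of $v_0$ is usable exactly when it appears in the set computed at the root.

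There are three cases in computing $\Psi(\mu)$.

**Rigid skeleton.** Try both planar rotation systems $(\rho_v)$. For each $v$, keep the trees $T$ with $\rho_v\in\operatorname{ord}(U_\mu^{v,T})$.

This test takes linear time per tree. Root the labelled tree at a leaf and number the other leaves along $\rho_v$. Check that the leaves of each subtree form an interval, and check the order of the child intervals at each Q- and F-node.

The order $\rho_v$ determines the orientation of every Q-node of $U_\mu^{v,T}$, and hence the value of every variable in it. By Lemma 8(iii), **all bits $\beta_v(e)$ are now determined by the choice of $T$.** The condition from a child $\nu$ is therefore a binary constraint on the trees chosen at the two ends of $e_\nu$. One projection task for each of the two rotation systems gives $\Psi(\mu)$.

**Triangle.** By Lemma 8(iii), each vertex has the same bit on both its edges. This bit is free if the edges carry a variable, and is $0$ otherwise. Try all eight choices of one bit per vertex. For each choice, keep the trees that permit the chosen bits. What remains is a projection task on the triangle.

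**Bond.** Let $u$ and $v$ be its vertices. Try all pairs $(T_u,T_v)$. Glue $U_\mu^{u,T_u}$ and $U_\mu^{v,T_v}$ along their leaves, and mark their Q- and F-nodes. Valid rotation systems of this graph correspond to pairs of allowed leaf orders that are reverses of each other. These are the allowed planar rotation systems of the bond.

Apply Lemma 6 with $C=\emptyset$, and skip the pair if there is no valid system. Otherwise the lemma describes all possible orientations of the Q-nodes by literals and constants over new, unconstrained variables. By Lemma 8(iii), each carried variable labels exactly one of these Q-nodes. So each bit $\beta_u(e)$ and $\beta_v(e)$ is now a literal or a constant.

Each child imposes a condition on two such bits, which can be written as at most four clauses of size two. For each of the four values of the bits on $e_\mu$, we solve the resulting 2-SAT instance in linear time [13].

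Apart from the projection tasks, each case takes time $O(D^2|E(B_\mu)|)$. This proves Proposition 7. ∎

## 5. Cut vertices: proof of Theorem 4(A)

The family in Theorem 4(A) consists of the triangle and rigid skeletons of all blocks of $G$. By (S2), they are topological minors of $G$.

Root the block–cut tree at a block. We eliminate the cut vertices bottom-up. Let $v$ be a cut vertex whose child blocks $B_1,\dots,B_h$ are leaves of the current block–cut tree. Let $B_0$ be its parent block, and put $E_i=E(v)\cap E(B_i)$.

For $i\ge1$, let $A_i$ be the set of rotations at $v$ in those planar rotation systems of $B_i$ that satisfy the current lists of all vertices of $B_i-v$. We do not compute $A_i$ explicitly. A *query to $B_i$* gives an FPQ-tree $U$ on $E_i$ and asks whether $A_i\cap\operatorname{ord}(U)\ne\emptyset$. One call of Proposition 7 answers a batch of up to $|\mathcal L(v)|$ queries, by using the query trees as the list of $v$.

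For each $T\in\mathcal L(v)$, we shall compute an FPQ-tree $T^*$ on $E_0$ with
$$
\operatorname{ord}(T^*)=\bigl\{\sigma|_{E_0}\;:\;\sigma\in\operatorname{ord}(T)\text{ is noncrossing and }\sigma|_{E_i}\in A_i\text{ for all }i\ge1\bigr\},
\tag{1}
$$
or find that this set is empty and discard $T$. We then delete $B_i-v$ for all $i\ge1$, and give $v$ the list of the trees $T^*$. By Lemma 5, the new instance is equivalent to the old one. No list grows. If a list becomes empty, we reject.

### 5.1 The blocks interact along a forest

Take the mirror of $T$ and mark its Q- and F-nodes. For each $i=0,\dots,h$, identify the leaves in $E_i$ to a single vertex $c_i$. Call the resulting graph $K$, and let $C=\{c_0,\dots,c_h\}$. Condition $(*)$ holds, because the $c_i$ are pairwise nonadjacent and the inner nodes of the tree induce a connected graph.

Contract these inner nodes and apply Lemma 5. This shows that the restrictions of valid systems to $C$ are exactly the tuples
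$$(\sigma|_{E_0},\dots,\sigma|_{E_h})\qquad\text{with }\sigma\in\operatorname{ord}(T)\text{ noncrossing}.$$
If there are none, discard $T$. Otherwise Lemma 6 describes these tuples by labelled trees $U_0,\dots,U_h$.

A variable occurring in only one tree imposes no synchronization, so we treat its node as an ordinary Q-node. Let $\Phi$ be the incidence forest of $C$ and the variables that occur in at least two trees. Root the component of $c_0$ at $c_0$, and every other component at some $c_i$. Each variable has a child, so $\Phi$ has at most $2\kappa$ nodes.

To *restrict* a variable to a nonempty set $W\subseteq\{0,1\}$ in a tree means the following. If $|W|=2$, leave its Q-node free. If $|W|=1$, replace the Q-node by the corresponding F-node.

Define sets $W_x\subseteq\{0,1\}$ for the nodes $x\ne c_0$ of $\Phi$, from the leaves upward.

- For a variable $r$, let $W_r$ be the intersection of the sets of its children.
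- For $c_i$ with $i\ge1$, restrict each child variable $r'$ to $W_{r'}$ in $U_i$. Put $a$ in $W_{c_i}$ if the tree allows an order in $A_i$ when, in addition, the parent variable is restricted to $\{a\}$. If $c_i$ is a root, this last restriction is omitted.

If any set is empty, discard $T$.

Different child subtrees share no variables other than their common parent. Induction therefore gives the following: $a\in W_r$ exactly when $r=a$ extends to an assignment $\alpha$ such that $A_i\cap\operatorname{ord}(U_i[\alpha])\ne\emptyset$ for every $c_i$ below $r$. Likewise, a root $c_i\ne c_0$ has a nonempty set exactly when these conditions can be met throughout its component.

So an empty set means that the right side of (1) is empty. If no set is empty, let $T^*$ be $U_0$ with each child variable $r$ restricted to $W_r$. By Lemma 6(a), this tree satisfies (1).

### 5.2 Batching the queries

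Different trees $T$ may give different forests, and so may need the blocks in different orders. We use heavy paths to batch their queries.

At each non-leaf node of $\Phi$, call one child with a largest subtree *heavy* and the other children *light*. The edges to heavy children partition the nodes into paths. The *level* of such a path is the number of edges to light children between it and the root. Passing to a light child at least halves the subtree size, so every level is at most $\log_2(2\kappa)$.

Process the paths in rounds, by decreasing level. When a path is processed, the sets of all light children of its nodes are known. For each $c_i\ne c_0$ on the path, restrict its light child variables accordingly. Then make at most four queries to $B_i$, one for each pair of values of its parent variable and its heavy child variable, omitting a variable that does not exist.

These queries do not depend on one another's answers. The orders allowed by a free Q-node are the union of those allowed by its two orientations. Hence the answers determine $W_{c_i}$ as soon as the set of the heavy child is known. After receiving the answers, we compute all sets on the path in one upward pass.

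Run the rounds simultaneously for all $T\in\mathcal L(v)$. In one round, a block $B_i$ receives at most $4|\mathcal L(v)|$ queries, which take at most four calls of Proposition 7. There are at most $2+\log_2\kappa$ rounds. Also, each $T$ queries $B_i$ in only one round, so $B_i$ is queried in at most $D$ rounds. Thus $B_i$ needs $O(\lambda)$ calls.

The remaining work at $v$ takes time $O(D\deg v)$. Every non-root block is a child of exactly one cut vertex, and the root block needs one final call. Summing the costs in Proposition 7 proves Theorem 4(A). ∎

## 6. The converse: proof of Theorem 4(B)

Take a binary CSP on a planar graph, and keep all its edges. For each edge $uv$ and each forbidden pair of values $(a,a')$ on it, add four new edges $f_1,f_2,f_3,f_4$ parallel to $uv$. Impose these demands:

- value $a$ of $u$ demands that $f_1,f_2$ be adjacent at $u$, and likewise $f_3,f_4$;
- value $a'$ of $v$ demands that $f_2,f_3$ be adjacent at $v$, and likewise $f_4,f_1$.

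The pairs demanded by any one value are disjoint, so they are expressed by a tree with only P-nodes. The tree has a central node, one further node for each demanded pair, and all other leaves attached to the centre. Give each vertex one such tree per value.

Suppose a solution chooses a forbidden pair $(a,a')$. The five parallel edges $uv,f_1,\dots,f_4$ have reverse cyclic orders at $u$ and $v$. So all four demanded pairs are adjacent in one cyclic order of five elements. This is impossible, since a 5-cycle contains no 4-cycle.

Conversely, take a satisfying assignment and a plane drawing of the CSP graph. Draw each group of four edges consecutively alongside $uv$. Use the order $f_1f_2f_3f_4$ if $u$ has value $a$, and the order $f_2f_3f_4f_1$ otherwise. At most one end makes demands on the group, and its demands are met. ∎

## 7. Proofs of Theorems 1–3

For the algorithms, Theorem 4(A) leaves only the projection tasks to be solved.

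### Proof of Theorem 2

If all domains have size at most two, each forbidden pair of values is a clause of size at most two. A projection task then consists of at most four 2-SAT instances and takes linear time [13]. Since $\lambda\le D=2$, the total time is $O(N)$.

The problem is in NP, since a solution can be checked in polynomial time. Planar 3-colouring is NP-complete [18], and it is a binary CSP with domains of size three. Add edges with trivial constraints to make its graph biconnected while keeping it planar. Then apply Theorem 4(B). ∎

### Proof of Theorem 3

Consider a projection task on a graph $R$, and try each of the at most $D^2$ pairs of values on the designated edge. Eliminate every vertex with a one-element domain, restricting the domains of its neighbours. Reject the pair if any domain is empty.

The remaining planar graph has at most $k$ vertices, and so has treewidth $O(\sqrt k)$. An approximate tree decomposition [16] and the standard dynamic program solve its CSP in time $D^{O(\sqrt k)}$. The task therefore takes time $D^{O(\sqrt k)}|E(R)|$. Summing over all tasks, and using $\lambda\le D$, proves the theorem. ∎

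### Proof of Theorem 1

A *branch decomposition* of a graph is a tree whose inner nodes have degree three and whose leaves are the edges of the graph. Each tree edge splits the graph's edges into two sets. Its *boundary* is the set of vertices incident with both sets. The *width* is the largest size of a boundary.

**Step 1: decompositions of the skeletons.** Let $R$ be a triangle or rigid skeleton. For each edge $e$ of $R$, choose a representative $\hat e\in E(G)$. If $e$ is real, take $e$ itself. Otherwise take any edge on its far side. One traversal of each rooted SPQR-tree provides all representatives.

Restrict the given decomposition tree to the representatives of $R$, and suppress nodes of degree two. We claim that this decomposition of $R$ has width at most $b$.

Any two edges of a biconnected graph lie on a common cycle. So by (S2), the representative of a virtual edge $xy$ lies on an $x$–$y$ path in its far side. These paths and the real edges form a subdivision of $R$ in $G$. Deleting the representatives from this subdivision leaves disjoint connected pieces, one for each vertex of $R$. If $x$ lies in a boundary of the restricted decomposition, its piece touches edges on both sides of a corresponding cut of $G$. The piece therefore contains a boundary vertex of that cut. This proves the claim.

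All restricted trees can be built in total time $O(N)$. One left-to-right scan of the given tree sorts the representatives of every skeleton. Each restricted tree is then built from the lowest common ancestors of consecutive representatives, which are found in constant time after linear preprocessing [14].

**Step 2: a projection task on $R$ takes time $O(D^{wb/2}|E(R)|)$.** We use Dorn's method [8]. Root the decomposition at the leaf of the designated edge. For each tree edge, compute the table of boundary assignments that extend to satisfy all constraints below it. At the other leaves these tables are the given constraints. The top table, intersected with the constraint on the designated edge, answers the task.

Consider an inner node with child boundaries $X_1,X_2$ and parent boundary $X$. A vertex in one of these sets lies in at least two of them. Let $I=X\cap X_1\cap X_2$, and put
$$Y_1=(X\cap X_1)\setminus I,\qquad Y_2=(X_1\cap X_2)\setminus I,\qquad Y_3=(X\cap X_2)\setminus I.$$
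For each assignment to $I$, the parent table is the Boolean product of the two child tables. These are matrices of dimensions at most $D^{|Y_1|}\times D^{|Y_2|}$ and $D^{|Y_2|}\times D^{|Y_3|}$.

Let $p\le q\le s$ be the sizes of $Y_1,Y_2,Y_3$ in sorted order. The union of $I$ with any two of these sets is a boundary. Hence $|I|+q+s\le b$ and $p\le b/2$. Cut the matrices into square blocks of side $D^p$. All the products together then take time
$$
O\bigl(D^{|I|}\,D^{q-p}\,D^{s-p}\,D^{wp}\bigr)
=O\bigl(D^{|I|+q+s+(w-2)p}\bigr)
=O\bigl(D^{wb/2}\bigr).
$$
Computing boundaries and rearranging tables takes time $b^{O(1)}D^b$ per node. This is within the same bound, since $w>2$ and $D\ge2$. There are $O(|E(R)|)$ nodes.

**Step 3: the total.** Since $b\ge2$, Theorem 4(A) gives total time
$$O(\lambda D^2N+\lambda D^{wb/2}N)=O(\lambda D^{wb/2}N).$$

If no decomposition is given, an optimal one for the underlying simple planar graph can be computed in time $O(n^3)$ [15]. Reinserting parallel edges keeps the width at most $b$.

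Alternatively, the treewidth is $O(b)$ [17], so a tree decomposition of width $O(b)$ can be found in time $2^{O(b)}n$ [16]. It converts to a branch decomposition of width $O(b)$ [17]. This gives total time $D^{O(b)}N$. ∎

## 8. Two consequences

**NodeTrix planarity.** It is shown in [1, Section 6] that NodeTrix planarity with fixed sides and clusters of size at most $s$ is an instance of FPQ-Choosable Planarity. The graph is obtained by collapsing each cluster to a vertex, and each vertex has at most $s!$ trees. That equivalence does not use biconnectivity.

Let $N$ be the size of the clustered graph, and suppose the collapsed graph has branchwidth at most $b$, where $b,s\ge2$. Theorem 1 decides the problem in time $O((s!)^{wb/2}N\log N+n^3)$, and also in time $(s!)^{O(b)}N$. The biconnectivity assumption of [1] is no longer needed.

**The best possible exponent.** For every $\gamma>0$, FPQ-Choosable Planarity has a $D^{\gamma b}(DN)^{O(1)}$-time algorithm if and only if planar binary CSP with domain size $D$ has one. This follows from Theorem 4: a projection task takes at most $D^2$ decision calls, taking minors does not increase branchwidth, and adding parallel edges does not raise it above $\max\{b,2\}$.

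We do not claim that $\omega/2$ is the best value of $\gamma$. The equivalence shows, with no complexity assumption, that improving it is the same problem as improving it for planar binary CSP.
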